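\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\def\d{\partial}
\def\rank{{\rm rank}\,}
\def\Int{{\rm Int}\,}

\begin{document}

\title[Topological rigidity of webs]
{Topological rigidity of webs and \\
smoothness of incidence preserving mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a homeomorphism that takes one finite family of
foliations to another has to be smooth. We prove that this happens
for two foliations of any dimensions if their leaves connect all
points and satisfy a nondegeneracy condition. This settles the
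question for generic webs of every type: they are topologically
rigid exactly when the sum of the codimensions exceeds the dimension
of the manifold. We also find all types for which general position
alone implies rigidity. As an application, topological equivalences
of ordinary differential systems of order at least two are smooth,
and homeomorphisms preserving Chern--Moser chains are CR or
conjugate CR diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a manifold of dimension $n$, and let $1\le r\le\infty$.
All manifolds are Hausdorff and second countable, and smooth means
$C^\infty$. A $C^r$ foliation of codimension $c$ is locally given by
the level sets of a $C^r$ submersion to $\R^c$, called a
\emph{first integral}. A \emph{web} of type $(n;c_1,\dots,c_d)$ is a
collection of foliations $\F_1,\dots,\F_d$ of $S$ of codimensions
$0<c_i<n$. We write $F_i(p)\subset T_pS$ for the tangent space to
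the leaf of $\F_i$ at $p$. A web with $d=2$ will be called a
\emph{pair} and denoted by $(\E,\F)$, with tangent spaces $E(p)$
and $F(p)$.

\begin{itemize}
\item
A web is in \emph{general position} at $p$ if for every
$I\subset\{1,\dots,d\}$, the space $\bigcap_{i\in I}F_i(p)$ has
codimension $\min(n,\sum_{I}c_i)$, and the space
$\sum_{i\in I}F_i(p)$ has dimension $\min(n,\sum_{I}(n-c_i))$.
\smallskip

\item
A pair is \emph{accessible} if any two points are the ends of a
finite sequence in which neighboring terms lie on a common leaf.
\smallskip

\item
A pair is \emph{nondegenerate} if $E\cap F=0$ everywhere and the
following condition holds, as well as the one with $\E$ and $\F$
interchanged. If $\pi$ is a first integral of $\E$, and $W$ is a
nonempty open subset of a level set of $\pi$, then
\begin{equation}\label{nondeg}
\bigcap_{q\in W}d\pi(F(q))=0.
\end{equation}
\end{itemize}
By Chow's theorem, a smooth pair on a connected manifold is
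accessible if it is \emph{bracket generating}, that is, the vector
fields tangent to $E$ or $F$ and their iterated brackets span $TS$.

Pairs arise from families of submanifolds of a manifold $M$. In this
case $S$ consists of the members of the family with a marked point.
Along $\E$ we keep the point, and along $\F$ we keep the member.
Then (\ref{nondeg}) says that nearby members through a point have no
common tangent direction.

A \emph{morphism} of webs is a continuous mapping $\Phi:S\to S'$
that takes every leaf of $\F_i$ into a leaf of $\F'_i$. An
\emph{equivalence} is a homeomorphism $\Phi$ such that $\Phi$ and
$\Phi^{-1}$ are morphisms. A class of webs is \emph{topologically
rigid} if all equivalences between its members are diffeomorphisms.
For such a class, the differential invariants of web geometry
\cite{BB} are topological invariants. The problem we address is to
decide for which types of webs rigidity takes place.

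Dufour \cite{D1983} proves rigidity for 3-webs in general position
in the plane. Dufour and Jean \cite{DJ} prove it for $n+1$
foliations of codimension one in general position. See Dufour
\cite{D2001} for further work on the problem and Nakai \cite{Nakai}
for holomorphic webs. B\"odi and Kramer \cite{BK} show that
continuous homomorphisms of smooth loops are smooth, which
corresponds to the type $(2c;c,c,c)$.

Several theorems of this kind concern special families of curves.
Brickell \cite{Brickell} treats the geodesics of an affine
connection. Hawking, King, and McCarthy \cite{HKM} treat the null
geodesics of a space-time. In a related direction, Frances and
Melnick \cite{FM} compare the $C^0$ and $C^\infty$ topologies on the
automorphism group of a parabolic geometry.

General pairs have been studied through their smooth symmetries.
Tanaka \cite{Tanaka} proves that the symmetry algebra has finite
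dimension for bracket generating pairs with constant symbol and
nondegenerate Levi bracket. Doubrov and Zelenko \cite{DZ} have
recently extended this result to nonconstant symbols and
nondegeneracy of higher order. These methods do not apply to
mappings that are only continuous. To our knowledge, the rigidity
problem has been open for general pairs and for webs of general
type.

We prove (Theorem \ref{pairs}) that accessible nondegenerate $C^r$
pairs are rigid, with no loss of derivatives and no restriction on
the dimensions. We also give a pointwise criterion for any number of
foliations (Theorem \ref{pointwise}). Together they solve the
problem for all types (Theorem \ref{types}). Generic webs are rigid
if and only if
$$
c_1+\dots+c_d>n.
$$
The class of all webs in general position is rigid under a stronger
numerical condition, which is again necessary and sufficient. If all
$c_i$ are equal to $c$, it reads
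$$
d\ge\left\lceil\frac nc\right\rceil
+\left\lceil\frac n{n-c}\right\rceil-1.
$$
We apply Theorem \ref{pairs} to arbitrary systems of ordinary
differential equations of order at least two (Theorem \ref{ode}). In
particular, we remove the differentiability hypothesis from Cheng's
theorem \cite{Cheng} on mappings that preserve chains (Corollary
\ref{chains}).

Our method is to express the value of $\Phi$ at a point in terms of
its values at the ends of a tree drawn along the leaves. The tree
can be deformed so that each end sweeps an open set, and we average
over the deformations.

Section 2 contains a regularity result for the resulting functional
equation. We apply it to pairs in Section 3 and to webs with more
foliations in Section 4. Section 5 deals with nondegeneracy of
finite order, real analyticity, and jets. In Section 6, we determine
the rigid types. Section 7 is devoted to differential equations and
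chains, and Section 8 to examples that explain the hypotheses.

\section{A functional equation}

Let $K\subset\R^n$ be a closed ball, and let $\phi$ be a continuous
mapping of a neighborhood of $K$ to $\R^N$. By a \emph{relation} for
$\phi$ at $p\in K$ we mean an identity
\begin{equation}\label{relation}
\phi(x)=H\bigl(\phi(g_1(x,y)),\dots,\phi(g_k(x,y))\bigr)
\end{equation}
that holds for all $(x,y)$ near $(p,0)\in\R^n\times\R^l$. Here $k$
and $l$ are arbitrary, and $g_j$ and $H$ are $C^r$ mappings defined
near $(p,0)$ and $(\phi(g_j(p,0)))_{j=1}^k$ respectively. We call
the relation \emph{regular} if for all $j$,
$$
g_j(p,0)\in\Int K,\qquad \rank\d_yg_j(p,0)=n.
$$

\begin{prop}\label{regularity}
Suppose $\phi$ has a regular relation at every point of $K$,
including the boundary points. Then $\phi\in C^r(K)$.
\end{prop}

Equations of the form (\ref{relation}) are the subject of J\'arai's
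book \cite{Jarai}. Integration over $y$ and a compactness hypothesis
on the values of $g_j$ both appear there. We give a proof that
starts from continuity and allows any $H$.

We denote the sup norm on $K$ by $\|\cdot\|$. By an \emph{integral
operator} we will mean an operator
$$
Qv(x)=\int_Kb(x,z)v(z)\,dz
$$
on continuous vector functions, whose matrix kernel $b$ is
continuous and has compact support in $K\times\Int K$.

\begin{lemma}\label{kernel}
{\rm(a)} Let $g$ be one of the mappings $g_j$ in a regular relation
at $p$. Let $a$ be a continuous matrix function on $K\times\R^l$
supported in a small neighborhood of $(p,0)$, which depends only on
$g$. Then $v\mapsto\int a(x,y)v(g(x,y))\,dy$ is an integral
operator.

{\rm(b)} Let $Q$ be an integral operator, $s\ge1$, and
$\epsilon>0$. Then there is $C$ such that for all $u\in C^s(K)$,
\begin{equation}\label{interpolation}
\|QD^su\|\le\epsilon\|D^su\|+C\|u\|.
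\end{equation}
\end{lemma}

\begin{proof}
Split $y=(y',y'')$ so that $(x,y)\mapsto(x,g(x,y),y'')$ is a $C^1$
diffeomorphism near $(p,0)$. Replacing $y'$ by $z=g(x,y)$ and
integrating over $y''$ gives (a). For (b), approximate the kernel
uniformly by a smooth one with compact support in $K\times\Int K$.
The error gives the first term in (\ref{interpolation}).
Integration by parts against the smooth kernel gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regularity}]
Choose finitely many regular relations $(H_\nu,g_{\nu j})$, smooth
functions $\chi_\nu(x)$ with sum 1 on $K$, and smooth functions
$\psi_\nu(y)$ with integral 1. We take the support of
$\chi_\nu\psi_\nu$ so small that the $\nu$-th relation holds on it
and Lemma \ref{kernel}(a) applies. By using cutoff functions, we can
assume that each $H_\nu$ is defined everywhere and has compact
support. Put
$$
\N(u)(x)=\sum_\nu\chi_\nu(x)\int\psi_\nu(y)
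H_\nu\bigl(u(g_{\nu1}(x,y)),u(g_{\nu2}(x,y)),\dots\bigr)\,dy.
$$
Then $\N$ maps $C^s(K)$ to itself for $0\le s\le r$, and
$\N(\phi)=\phi$. Since $dH_\nu$ is uniformly continuous,
$$
\|\N(u)-\phi-Q(u-\phi)\|=o(\|u-\phi\|),
$$
where $Q$ is obtained by linearizing each $H_\nu$ at the values of
$\phi$. By Lemma \ref{kernel}(a), $Q$ is an integral operator.

Take an integral operator $R$ with smooth kernel such that the norm
of $Q-R$ is at most $1/4$. Take a smooth $u_0$ close to $\phi$, and
put
$$
u_{i+1}=\N(u_i)-R(u_i-\phi).
$$
Then $u_i\in C^r(K)$. If $\|u_0-\phi\|$ is small enough, then
$\|u_{i+1}-\phi\|\le\frac12\|u_i-\phi\|$ for all $i$, so
$u_i\to\phi$ uniformly.

Let $1\le s\le r$ be finite, and suppose that $u_i$ converges in
$C^{s-1}(K)$. It suffices to show that $v_i=D^su_i$ converges
uniformly. Differentiating the definition of $u_{i+1}$, we get
\begin{equation}\label{recursion}
v_{i+1}=Q_iv_i+w_i,
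\end{equation}
where
$$
Q_iv=\sum_{\nu,j}\chi_\nu\int\psi_\nu\,
\d_jH_\nu(u_i(g_{\nu1}),\dots)\;
v(g_{\nu j})\,(\d_xg_{\nu j})^{\otimes s}\,dy.
$$
The term $w_i$ consists of $-D^sR(u_i-\phi)$ and of integrals that
involve derivatives of $\chi_\nu,H_\nu,g_{\nu j}$ of order at most
$s$ and derivatives of $u_i$ of order less than $s$. Hence $w_i$
converges uniformly. Also, $Q_i$ converges in operator norm to the
integral operator $Q_\infty$ obtained by replacing $u_i$ with
$\phi$.

By (\ref{interpolation}) for $Q_\infty$, we have
$\|v_{i+1}\|\le\frac12\|v_i\|+C$ for large $i$. Therefore
$B=\sup\|v_i\|$ is finite. Using (\ref{interpolation}) once more, we
obtain
$$
\|Q_\infty(v_i-v_j)\|\le2\epsilon B+C_\epsilon\|u_i-u_j\|
$$
for every $\epsilon>0$. Thus $Q_\infty v_i$ converges uniformly.
Since $(Q_i-Q_\infty)v_i\to0$, so does the right side of
(\ref{recursion}).
\end{proof}

\section{Pairs of foliations}

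\begin{thm}\label{pairs}
Let $\Phi:S\to S'$ be an equivalence of $C^r$ pairs,
$1\le r\le\infty$. Suppose the pair on $S'$ is accessible and
nondegenerate. Then $\Phi\in C^r$. If the pair on $S$ is also
nondegenerate, then $\Phi$ is a $C^r$ diffeomorphism.
\end{thm}

We first fix some notation. A \emph{box} of a foliation is a $C^r$
chart $U\cong P\times T$, where $P$ and $T$ are open cubes and the
projection to $T$ is a first integral. The sets $P\times\{w\}$ are
its \emph{plaques}. For $x=(s,w)\in U$ and $s+t\in P$, we define the
\emph{shift}
$$
\sigma(x,t)=(s+t,w).
$$
Suppose a morphism $\Phi$ takes $U$ into a box of the corresponding
foliation, with first integral $\pi'$. A leaf meets a box in at most
countably many plaques. Hence the continuous mapping $\pi'\Phi$ is
constant on each plaque of $U$, that is,
\begin{equation}\label{shift}
\pi'\Phi(x)=\pi'\Phi(\sigma(x,t)).
\end{equation}
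Applying this also to $\Phi^{-1}$, we see that an equivalence maps a
small neighborhood of a point in its plaque onto a neighborhood of
the image point in its plaque.

Let $\Phi$ be as in the theorem. Then the pair on $S$ is accessible.
For each of $\E$ and $\F$, fix a countable cover of $S$ by boxes
that $\Phi$ takes into boxes. A finite sequence $U_1,\dots,U_m$ of
these boxes defines a \emph{route}
$$
\Gamma(x,t)=\sigma_m(\dots\sigma_2(\sigma_1(x,t_1),t_2)\dots,t_m),
\qquad t=(t_1,\dots,t_m).
$$
It is a $C^r$ mapping on an open set of points $(x,t)$. For fixed
$t$, it is a local diffeomorphism, and its inverse is given by the
reversed sequence of boxes. We write $\pi'_i$ for the first integral
of the box containing $\Phi(U_i)$.

We need three lemmas. The first is a version of Sussmann's orbit
theorem \cite{Sussmann}. We repeat the argument because it is also
valid for $r=1$.

\begin{lemma}\label{orbit}
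For all $p,q\in S$, there are a route $\Gamma$ and $t^0$ such that
$\Gamma(p,t^0)=q$ and $\rank\d_t\Gamma(p,t^0)=n$.
\end{lemma}

\begin{proof}
Let $\mu$ be the maximum of $\rank\d_t\Gamma(p,t)$ over all $\Gamma$
and $t$. Follow a route of rank $\mu$ and come back the same way. We
get a route $\Lambda$ and $s^0$ with $\Lambda(p,s^0)=p$ and
$\rank\d_s\Lambda(p,s^0)=\mu$.

Let $\Gamma$ be any route defined at $(p,t^0)$. The mapping
\begin{equation}\label{composite}
(s,t)\mapsto\Gamma(\Lambda(p,s),t)
\end{equation}
has rank at least $\mu$ at $(s^0,t^0)$. By maximality, it has
constant rank $\mu$ nearby. Hence the points $\Gamma(p,t)$ with $t$
near $t^0$ lie in a $C^1$ submanifold of dimension $\mu$. There are
countably many routes, and by accessibility every point has the form
$\Gamma(p,t)$. Thus countably many such submanifolds cover $S$, and
$\mu=n$. If $\Gamma(p,t^0)=q$, then (\ref{composite}) is the
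required route.
\end{proof}

\begin{lemma}\label{recover}
Let $\pi'$ and $\rho'$ be first integrals of $\E'$ and $\F'$ on an
open set in $S'$. Let $W$ be a nonempty open subset of a level set
of $\pi'$. Then there are $q_1,\dots,q_k\in W$ and a $C^r$ mapping
$H$ such that
$$
\pi'(z_1)=H(\rho'(z_1),\dots,\rho'(z_k))
$$
whenever each $z_j$ is close to $q_j$ and
$\pi'(z_1)=\dots=\pi'(z_k)$. The same holds with $\E'$ and $\F'$
interchanged.
\end{lemma}

\begin{proof}
By (\ref{nondeg}), there are finitely many $q_j\in W$ with
$\bigcap_jd\pi'(F'(q_j))=0$. The tuples $(z_j)$ with equal
$\pi'(z_j)$ form a $C^r$ manifold. Consider the mapping
$(z_j)\mapsto(\rho'(z_j))$ on it. If $(v_j)$ is in the kernel of its
derivative at $(q_j)$, then $v_j\in F'(q_j)$, and all $d\pi'(v_j)$
are equal. Hence they vanish, and $v_j\in E'(q_j)\cap F'(q_j)=0$.
Thus the mapping is an immersion at $(q_j)$. A local $C^r$ left
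inverse gives $H$.
\end{proof}

\begin{lemma}\label{tree}
Let $\Gamma$ be a route defined at $(p,t^0)$ in which the two
foliations alternate. Then there are $t^1,\dots,t^k$ arbitrarily
close to $t^0$ and a $C^r$ mapping $H$ such that for $(x,y)$ near
$(p,0)$,
$$
\pi'_1\Phi(x)=H\bigl(\Phi(\Gamma(x,t^1+y)),\dots,
\Phi(\Gamma(x,t^k+y))\bigr).
$$
\end{lemma}

\begin{proof}
We use induction on the length $m$ of the route. For $m=1$, this is
(\ref{shift}). For $m>1$, write $t=(t_1,\tilde t)$ and
$\Gamma(x,t)=\tilde\Gamma(\sigma_1(x,t_1),\tilde t)$.

As $\tau$ runs over a small neighborhood of $t^0_1$, the point
$\sigma_1(p,\tau)$ stays in $U_2$, and its image under $\Phi$ runs
over an open subset $W$ of a level set of $\pi'_1$. Apply Lemma
\ref{recover} to $\pi'_1$, $\pi'_2$, and $W$. We get points
$q_j=\Phi(\sigma_1(p,\tau^j))$ and a mapping $H_0$. Put
$$
x_j=\sigma_1(x,\tau^j+y_1).
$$
For $(x,y_1)$ near $(p,0)$, the point $\Phi(x_j)$ is close to $q_j$
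by continuity, and $\pi'_1\Phi(x_j)=\pi'_1\Phi(x)$ by (\ref{shift}).
Therefore
$$
\pi'_1\Phi(x)=H_0(\pi'_2\Phi(x_1),\pi'_2\Phi(x_2),\dots).
$$
Now apply the induction hypothesis to $\tilde\Gamma$ at
$(\sigma_1(p,\tau^j),\tilde t^{\,0})$. It expresses
$\pi'_2\Phi(x_j)$ as a $C^r$ function of the values of $\Phi$ at
finitely many points
$$
\tilde\Gamma(x_j,\tilde t^{\,ji}+\tilde y)
=\Gamma(x,(\tau^j,\tilde t^{\,ji})+y),
$$
with $\tilde t^{\,ji}$ arbitrarily close to $\tilde t^{\,0}$.
Substituting these expressions completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $q\in S$. Let $K$ be a closed coordinate ball with center $q$
such that $\Phi(K)$ lies in a coordinate chart. Let $p\in K$. Take a
route of rank $n$ from $p$ to $q$ by Lemma \ref{orbit}. Its
intermediate points may leave $K$. By inserting steps with
$t^0_i=0$, we make the foliations alternate, beginning with
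whichever of them we wish. The rank remains $n$.

Apply Lemma \ref{tree} to both versions of the route, with
independent parameters $y$. If $t^j$ is close to $t^0$, then
$g_j(x,y)=\Gamma(x,t^j+y)$ satisfies $g_j(p,0)\in\Int K$ and
$\rank\d_yg_j(p,0)=n$. We obtain expressions of the form
(\ref{relation}) for $\pi'\Phi(x)$ and $\rho'\Phi(x)$, where $\pi'$
and $\rho'$ are first integrals of $\E'$ and $\F'$ near $\Phi(p)$.
Since $E'\cap F'=0$, the mapping $(\pi',\rho')$ has a local $C^r$
left inverse. Hence $\Phi$ has a regular relation at $p$.

By Proposition \ref{regularity}, $\Phi$ is $C^r$ near $q$. The last
assertion follows by applying the result to $\Phi^{-1}$.
\end{proof}

\section{A pointwise criterion}

When there are enough foliations, their tangent spaces at one point
already force smoothness. In this case the mapping need not be
injective.

\begin{thm}\label{pointwise}
Let $\Phi:S\to S'$ be a morphism of $C^r$ webs, $1\le r\le\infty$,
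and let $q\in S$. Suppose that for every $I\subset\{1,\dots,d\}$,
\begin{equation}\label{alternative}
\sum_{i\notin I}F_i(q)=T_qS
\quad\text{or}\quad
\bigcap_{i\in I}F'_i(\Phi(q))=0.
\end{equation}
Then $\Phi$ is $C^r$ near $q$.
\end{thm}

\begin{proof}
For each $i$, choose a box of $\F_i$ around $q$ with shift
$\sigma_i$, and a first integral $\pi'_i$, for which (\ref{shift})
holds. Let $K$ be a small closed coordinate ball around $q$ inside
all these boxes. By continuity, we can assume that
(\ref{alternative}) holds at every point of $K$.

Let $p\in K$, and let $V\subset T_pS$ be a proper subspace. Put
$$
I(V)=\{i:F_i(p)\not\subset V\}.
$$
The first option in (\ref{alternative}) fails for $I=I(V)$. Hence
$(\pi'_i)_{i\in I(V)}$ is an immersion at $\Phi(p)$. Let $L$ be its
local left inverse. For $x$ near $p$ and all $t_i$ for which the
shifts are defined, (\ref{shift}) gives
\begin{equation}\label{one-step}
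\Phi(x)=L\bigl((\pi'_i\Phi(\sigma_i(x,t_i)))_{i\in I(V)}\bigr).
\end{equation}

We claim that for every subspace $V\subset T_pS$, there is a
relation for $\Phi$ at $p$ such that for all $j$,
$$
g_j(x,0)=x,\qquad V+\operatorname{im}\d_yg_j(p,0)=T_pS.
$$
We use induction on the codimension of $V$. For $V=T_pS$, take the
identity $\Phi(x)=\Phi(x)$. For a proper subspace $V$, use
(\ref{one-step}) with $t_i$ near $0$, and express
$\Phi(\sigma_i(x,t_i))$ by the relation already found for
$V+F_i(p)$. The new inner mappings have the form
$g_j(\sigma_i(x,t_i),y)$. Their derivatives with respect to the
parameters $(t_i,y)$ have images
$F_i(p)+\operatorname{im}\d_yg_j(p,0)$. This proves the claim.

If $p\in\Int K$, the claim with $V=0$ gives a regular relation. If
$p\in\d K$, take $V=T_p\d K$. For $i\in I(V)$, the leaf of $\F_i$
through $p$ is transverse to $\d K$, so we can fix $t_i$ with
$\sigma_i(p,t_i)\in\Int K$. Substituting the regular relations at
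these interior points in (\ref{one-step}), we get a regular relation
at $p$. It remains to apply Proposition \ref{regularity}.
\end{proof}

\section{Finite nondegeneracy}

In this section all pairs are smooth. The following condition is
modeled on the one with the same name in CR geometry \cite{BER}.

\begin{definition}\label{finite-def}
A pair with $E\cap F=0$ is {\em finitely nondegenerate} at $p$ if
the 1-forms vanishing on $E+F$ and their iterated Lie derivatives
along vector fields tangent to $F$ span the annihilator of $F(p)$,
and the same holds with $E$ and $F$ interchanged.
\end{definition}

This condition is open. To write it in coordinates, let $\pi$ and
$\rho$ be first integrals of $\E$ and $\F$. Since $E\cap F=0$, we
can split $\pi=(x,y)$ so that $x$ and $c=\rho$ form a coordinate
system. Then
$$
\pi=(x,Y(x,c)),\qquad d\rho(E(x,c))=\ker Y_c(x,c).
$$
The annihilator of $E+F$ is spanned by the components of $Y_c\,dc$.
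So the first half of Definition \ref{finite-def} says that for some
$\ell\ge1$,
\begin{equation}\label{finite}
\bigcap_{|\alpha|\le\ell}\ker\d_x^\alpha Y_c(p)=0.
\end{equation}
The corresponding half of nondegeneracy says that for fixed $c$ and
$v\ne0$, the function $x\mapsto Y_c(x,c)v$ does not vanish on any
open set. Hence a pair that is finitely nondegenerate everywhere is
nondegenerate, and for real analytic pairs the converse holds.

We first show that rigidity requires this condition on a dense set.

\begin{prop}
Suppose a pair with $E\cap F=0$ is finitely nondegenerate at no
point of a nonempty open set. Then its germ at some point of this
set has a nondifferentiable equivalence to itself.
\end{prop}

\begin{proof}
Each half of the definition is an open condition. After shrinking
the set and possibly interchanging $\E$ and $\F$, we can assume that
(\ref{finite}) fails for all $p$ and $\ell$. Let $A_\ell(p)$ be the
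span of the rows of the matrices in (\ref{finite}). Choose $p$ and
$\ell$ for which its dimension is maximal. Near $p$, the spaces
$A_\ell=A_{\ell+1}$ form a vector bundle whose sections are
preserved by $\d_x$. Hence they do not depend on $x$.

Their annihilators are nonzero, so they contain a nonvanishing
vector field in the variable $c$. After a change of this variable,
the field is $\d/\d c_1$, and $c(p)=0$. Then $Y$ is independent of
$c_1$, and $c_1\mapsto c_1^{1/3}$ defines an equivalence.
\end{proof}

We now supplement Theorem \ref{pairs}. The proof uses the
propagation of jets along Segre sets due to Baouendi, Ebenfelt, and
Rothschild \cite{BER}. See Merker \cite{Merker} for its use in the
theory of differential equations.

\begin{thm}\label{jets}
Let the pairs on $S$ and $S'$ be accessible and everywhere finitely
nondegenerate. Then for every $p\in S$ there is $k$ such that an
equivalence $S\to S'$ is determined by its $k$-jet at $p$. If the
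pairs are real analytic, then so is every equivalence.
\end{thm}

\begin{proof}
By Theorem \ref{pairs}, an equivalence $\Phi$ is a smooth
diffeomorphism. Locally $\pi'\Phi=f\pi$, where $f$ is a
diffeomorphism. Let $L_z$ be the germ at $\pi(z)$ of the projection
of the plaque of $\F$ through $z$. Its $\ell$-jet is
$J(z)=(x,(\d_x^\alpha Y(x,c))_{|\alpha|\le\ell})$. By
(\ref{finite}), $J$ is an immersion for large $\ell$, and so is the
similar mapping $J'$ on $S'$. Since $f(L_z)=L'_{\Phi(z)}$, a local
left inverse of $J'$ yields
\begin{equation}\label{reflection}
\Phi(z)=R(z,j^\ell f(\pi(z))).
\end{equation}
Here $R$ is smooth and depends only on the pairs and on the points
of $S$ and $S'$ near which we work. It is real analytic if the pairs
are. There is a similar formula for the other foliation.

Suppose the pairs are real analytic. Take a route of rank $n$ from
$p$ to a given point $q$, using real analytic boxes. Let
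$p=z_0,z_1(t),\dots,z_m(t)$ be its intermediate points. Suppose all
jets of $\Phi$ at $z_{i-1}(t)$ are real analytic in $t$, which is
trivial for $i=1$. Say the $i$-th step is along $\E$. Then all jets
of $f$ at $\pi(z_{i-1}(t))=\pi(z_i(t))$ are real analytic in $t$.
Differentiating (\ref{reflection}), we get the same for the jets of
$\Phi$ at $z_i(t)$. Thus $\Phi(z_m(t))$ is real analytic. Since
$z_m$ is a submersion, $\Phi$ is real analytic near $q$.

For jet determination, it suffices to compare an equivalence
$\Phi:S\to S$ with the identity. Let $\gamma$ be a segment in a
plaque, say of $\E$, and let $\ell$ be such that $J$ is an immersion
along $\gamma$. Suppose $\Phi$ and the identity have the same
$(k+\ell)$-jet at one end of $\gamma$. Consider the set of
$z\in\gamma$ such that $\Phi(z)=z$ and the $(k+\ell)$-jets of
$\pi\Phi$ and $\pi$ at $z$ agree. It is closed and nonempty. Near
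any of its points, (\ref{reflection}) holds for $\Phi$ and for the
identity with the same $R$. Since $\pi$ is constant on $\gamma$, the
set is open, and the $k$-jets of the two mappings agree on it. Hence
they agree on all of $\gamma$.

Take a route of rank $n$ from $p$ to $p$, of length $m$. By
compactness, one $\ell$ serves all its segments for $t$ near $t^0$.
If $\Phi$ has the $m\ell$-jet of the identity at $p$, then it fixes
the points $\Gamma(p,t)$, which fill a neighborhood of $p$. Then all
jets agree at $p$, and this propagates along every route. By
accessibility, $\Phi$ is the identity.
\end{proof}

\section{Rigid types}

We describe a germ of a web at $0\in\R^n$ by its first integrals
$(\pi_1,\dots,\pi_d)$. We say that \emph{generic} webs of a given
type are rigid if there are $k$ and a nonempty Zariski open set of
$k$-jets of such tuples with the following property: the smooth
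germs whose jets belong to this set form a rigid class.

\begin{thm}\label{types}
Fix a type $(n;c_1,\dots,c_d)$.

{\rm(a)} Generic webs of this type are topologically rigid if and
only if $\sum c_i>n$.

{\rm(b)} The class of all $C^r$ webs of this type in general
position is topologically rigid if and only if there is no
$I\subset\{1,\dots,d\}$ with
\begin{equation}\label{bad}
\sum_{i\in I}c_i<n\quad\text{and}\quad\sum_{i\notin I}(n-c_i)<n.
\end{equation}
\end{thm}

\begin{lemma}\label{generic}
Let $a,b\ge1$ and $a+b<n$. Consider germs of pairs with
$\dim\F=a$ and $\dim\E=b$. There is a nonempty Zariski open set of
jets of their first integrals $(\pi,\rho)$ on which the pair is
bracket generating and finitely nondegenerate at $0$.
\end{lemma}

\begin{proof}
The conditions that $\pi$ and $\rho$ are submersions and that
$E\cap F=0$ are Zariski open. Under these conditions, Cramer's rule
provides spanning vector fields for $E$ and $F$, and spanning forms
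for the annihilator of $E+F$, whose coefficients are polynomials in
the first derivatives of $\pi$ and $\rho$. For brackets and Lie
derivatives of bounded order, the two properties therefore amount to
lower bounds on the ranks of matrices that are polynomial in the
jet. So it suffices to give one example.

Let $(x,u,y)\in\R^a\times\R^b\times\R^{n-a-b}$. Put $\pi=(x,y)$ and
$\rho=(u,w)$, where $w=y-P(x,u)$ and
$$
P_1=\sum_{i=1}^ax_iu_1^{i+1}+\sum_{j=1}^bu_jx_1^{j+1},\qquad
P_l=(x_1u_1)^l,\quad 2\le l\le n-a-b.
$$
The bundles $E$ and $F$ are spanned by $\d_{u_j}$ and by
$\d_{x_i}+P_{x_i}\cdot\d_y$. Their brackets include
$\d_x^\alpha\d_u^\beta P\cdot\d_y$ for all $\alpha\ne0$,
$\beta\ne0$. The polynomials $P_l$ are linearly independent, and
each of their monomials involves both $x$ and $u$. Hence the pair is
bracket generating at $0$.

To check (\ref{finite}), note that $Y=w+P(x,u)$. Suppose the
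polynomial $\dot w+P_u(x,0)\dot u$ vanishes. Its first component is
$\dot w_1+\sum\dot u_jx_1^{j+1}$. Hence $\dot u=0$, and then
$\dot w=0$. The other half of the definition is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
We begin with (b). If (\ref{bad}) never holds, then general position
implies (\ref{alternative}). So Theorem \ref{pointwise} applies to
every equivalence and to its inverse.

Suppose (\ref{bad}) holds for some $I$. Take linear subspaces
$F_i\subset\R^n$ in general position and the web formed by their
translates. There are a nonzero vector $v\in\bigcap_{i\in I}F_i$ and
a nonzero linear form $\xi$ that vanishes on $F_i$ for $i\notin I$.
For small $\epsilon>0$, the mapping
$$
\Phi(x)=x+\epsilon|\xi(x)|v
$$
is a homeomorphism. It preserves each leaf of $\F_i$ for $i\in I$
and translates each leaf of $\F_i$ for $i\notin I$. Thus it is an
equivalence, and it is not differentiable at $0$.

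We turn to (a). General position is a nonempty Zariski open
condition, so we can assume it. If $\sum c_i\le n$, then
$\pi_1,\dots,\pi_d$ are part of a coordinate system. Replacing one
coordinate by its cube root gives a nondifferentiable equivalence.

Let $\sum c_i>n$. It suffices to prove rigidity after discarding
some of the foliations. Hence we can assume that
$\sum_{j\ne i}c_j\le n$ for every $i$.

Suppose equality holds for every $i$. Then all $c_i$ have the same
value $c$, and $n=(d-1)c\ge2c$. This is the classical case, compare
\cite{DJ,D2001}. The first inequality in (\ref{bad}) leaves at least
two indices outside $I$. Since $2(n-c)\ge n$, the second one fails,
and (b) applies.

Otherwise, say $\sum_{j\ne1}c_j<n$. Put $\E=\F_1$, and let $\F$ be
defined by the submersion $(\pi_2,\dots,\pi_d)$. An equivalence of
webs is an equivalence of these pairs. Both foliations have positive
dimension, and the sum of their dimensions is $2n-\sum c_i<n$. By
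Lemma \ref{generic}, for generic webs the pairs are nondegenerate
and accessible on all small connected neighborhoods of $0$. The
conclusion follows from Theorem \ref{pairs}.
\end{proof}

\section{Differential equations and chains}

Let $M$ be a manifold of dimension at least two. Let $J^k(M)$ be the
manifold of $k$-jets of unparametrized regular curves in $M$. A
\emph{system of order} $m\ge2$ on $M$ is a smooth section
$S\to J^m(M)$ over an open set $S\subset J^{m-1}(M)$ whose
projection $\pi:S\to M$ is onto. In coordinates it has the form
$$
y^{(m)}=G(x,y,y',\dots,y^{(m-1)}),
$$
where $y$ is a vector. Every $z\in S$ is the jet of a unique germ
$L_z$ of a solution curve.

\begin{thm}\label{ode}
Let $M$ and $M'$ carry systems of order at least two. Let
$f:M\to M'$ be a homeomorphism such that $f$ and $f^{-1}$ take germs
of solution curves to germs of solution curves. Then $f$ is a smooth
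diffeomorphism.
\end{thm}

The fibers of $\pi$ define a foliation $\E$ of $S$, and the lifts of
the solutions define a foliation $\F$ by curves. In the jet
coordinates $(x,y_0,\dots,y_{m-1})$, the bundle $E$ is spanned by
$\d_{y_1},\dots,\d_{y_{m-1}}$, and $F$ is spanned by
$$
D=\d_x+y_1\d_{y_0}+\dots+y_m\d_{y_{m-1}},\qquad y_m:=G.
$$
Since $[\d_{y_1},D]=\d_{y_0}$ modulo $E$, the pair is bracket
generating. The annihilator of $E+F$ is spanned by the components of
$dy_0-y_1dx$. Their Lie derivatives along $\d_{y_1}$ give $dx$, and
those along $D$ give all $dy_j-y_{j+1}dx$. So the pair is finitely
nondegenerate.

The formula $f(L_z)=L'_{\Phi(z)}$ defines a bijection
$\Phi:S\to S'$ with $\pi'\Phi=f\pi$. It maps a small arc of a leaf
of $\F$ homeomorphically onto an arc of a leaf of $\F'$. Its
continuity across the leaves needs a proof, because solutions may be
close as sets while their jets are not. Let $\Omega\subset S$ be the
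largest open set on which $\Phi$ is continuous.

\begin{lemma}\label{omega}
The set $\Omega$ is dense, and it is a union of leaves of $\F$.
\end{lemma}

\begin{proof}
We use boxes of $\F'$ in which the coordinate along the plaques is
the lift of a coordinate function $x'$ on $M'$. Then $\pi'$ embeds
each plaque. Cover $S'$ by the interiors of countably many compact
cubes $C'$ in such boxes.

Let $C$ be a compact cube in a box of $\F$. For a large integer $k$,
let $A(k,C')$ be the set of $z\in C$ for which the arc
$$
\{f\pi(\sigma(z,t)):|t|\le1/k\}
$$
lies in the projection of a plaque of $C'$. These sets cover $C$,
and by compactness of $C'$ they are closed. For such $z$, the arc
and the projection of the plaque have the same germ at $f\pi(z)$. So
$\Phi(z)$ is the point of that plaque over $f\pi(z)$. It follows by
passing to limits that the graph of $\Phi:A(k,C')\to C'$ is closed.
Hence this mapping is continuous. By Baire's theorem, some
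$A(k,C')$ has interior points. Thus $\Omega$ is dense.

Now let $z\in S$, and let $P'\times T'$ be a box as above around
$\Phi(z)$. Choose a box $P\times T$ around $z=(0,0)$ so small that
$h=x'\circ f\circ\pi$ maps it into $P'$, and
$\Phi(P\times\{0\})\subset P'\times T'$. Suppose
$(s_0,0)\in\Omega$ for some $s_0\in P$. For $c$ near $0$, we have
$\Phi(s_0,c)=(h(s_0,c),g(c))$ with continuous $g$. Fix such $c$.
Since $\Phi$ maps leaves continuously to leaves, the set of $s\in P$
for which
$$
\Phi(s,c)=(h(s,c),g(c))
$$
is open and closed. So the formula holds for all $s\in P$, and
$P\times\{0\}\subset\Omega$. Hence the intersection of $\Omega$ with
a leaf is open and closed in the leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
By Lemma \ref{omega}, each of the injections $\Phi$ and $\Phi^{-1}$
is continuous on a nonempty open set. By invariance of domain,
$\dim S=\dim S'$, and $\Phi$ maps every component of $\Omega$
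homeomorphically onto an open set. This homeomorphism is an
equivalence of accessible nondegenerate pairs. By Theorem
\ref{pairs}, it is a diffeomorphism.

Hence $f$ is a local diffeomorphism on $\pi(\Omega)$. Since
$\Phi(z)$ is a jet of $f(L_z)$, the mapping $\Phi$ is continuous on
$\pi^{-1}(\pi(\Omega))$. Thus $\Omega$ is a union of leaves of $\E$
as well. By Chow's theorem, it is a union of components of $S$.
Since it is dense, $\Omega=S$, and $\pi(\Omega)=M$.
\end{proof}

Let $M$ be a smooth Levi nondegenerate CR manifold of hypersurface
type. Its chains \cite{CM} are the solutions of a system of order
two, for which $S$ consists of the directions transverse to the
complex tangent bundle, see also \cite{CZ}. Cheng \cite{Cheng}
proves that a chain preserving diffeomorphism between connected
manifolds of this kind is either CR or conjugate CR. Combining this
with Theorem \ref{ode}, we obtain the following.

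\begin{cor}\label{chains}
Let $f$ be a homeomorphism between connected smooth Levi
nondegenerate CR manifolds of hypersurface type, of any signature.
Suppose $f$ and $f^{-1}$ take germs of chains to germs of chains.
Then $f$ is a smooth CR or conjugate CR diffeomorphism.
\end{cor}

\section{Examples}

In the first three examples, we use the pair on $\R^3$ with
coordinates $(x,u,w)$ and first integrals
$$
\pi=(x,w+P(x,u)),\qquad\rho=(u,w).
$$
It corresponds to the family of plane curves $y=w+P(x,u)$.

\begin{example}
The mapping $(x,u,w)\mapsto(x^3,u,w)$ is an equivalence from the
pair with $P=x^3u$ to the pair with $P=xu$. Both pairs are real
analytic and bracket generating. The second one is nondegenerate,
while the first one is nondegenerate only off the plane $x=0$. The
mapping is smooth, but its inverse is not. So nondegeneracy on a
dense open set does not suffice in Theorem \ref{pairs}.
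\end{example}

\begin{example}
Take $P=xu$, add a fourth variable $t$, and append it to both $\pi$
and $\rho$. The new pair is nondegenerate but not accessible. Every
homeomorphism of the $t$-axis defines an equivalence. So
accessibility cannot be omitted.
\end{example}

\begin{example}
Let $P$ be smooth with $P_{xu}=\exp(-1/(x^2+u^2))$. Then $P_u$ is
strictly increasing in $x$, and $P_x$ is strictly increasing in $u$,
so the pair is nondegenerate. It is bracket generating off the line
$x=u=0$. This line has connected complement and contains no leaves,
so the pair is accessible. Theorem \ref{pairs} applies, although on
the line the pair is neither bracket generating nor finitely
nondegenerate.
\end{example}

\begin{example}
Consider $d$ foliations by curves in $\R^n$, $n\ge3$. By Theorem
\ref{types}, generic webs are rigid as soon as $d\ge2$, whereas
general position implies rigidity exactly when $d\ge n+1$. For
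foliations by surfaces in $\R^5$, the two thresholds are $2$ and
$4$. For foliations of codimension one, both equal $n+1$, the number
in the theorem of Dufour and Jean.
\end{example}

\end{document}
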